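# A short proof of the absence of tunneling in magnetic double wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fefferman, Shapiro and Weinstein showed that, in a strong magnetic field, an exponentially small perturbation of a deep radial well can make the double-well eigenvalue splitting vanish, make the hopping coefficient vanish, or make the ground state odd. We give a short, self-contained proof. We put the perturbation near the midpoint between the wells, where the product of the two unperturbed orbitals is exponentially larger than their hopping coefficient. The only decay estimate needed comes from a Riccati equation. The proof works for every separation at which the wells are disjoint. It also gives a double well with zero splitting and no inversion symmetry.

## 1. Results

### Setting

Fix $b>0$ and $d>a>0$. Let $\lambda$ be large, and put $B=b\lambda$ and $\mathbf d=(d,0)$. On $L^2(\mathbb R^2)$, with $\langle f,g\rangle=\int\bar fg$, let
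$$T=\left(-i\partial_1+\tfrac B2x_2\right)^2+\left(-i\partial_2-\tfrac B2x_1\right)^2 .$$
For a potential $v$, write $v^L(x)=v(x+\mathbf d)$ and $v^R(x)=v(x-\mathbf d)$. For a wave function $f$, the same superscripts denote the magnetic translates
$$f^L(x)=e^{-iBdx_2/2}f(x+\mathbf d),\qquad f^R(x)=e^{iBdx_2/2}f(x-\mathbf d).$$
The signs are chosen as in [2], so that these two maps commute with $T$.

The double-well Hamiltonian is
$$H=T+v^L+v^R .$$
Its *splitting* $\Delta$ is the difference of its two lowest eigenvalues, counted with multiplicity. Its *hopping coefficient* is
$$\rho=\langle u^L,v^Ru^R\rangle,$$
where $u$ is the normalized ground state of $T+v$.

Let $v_0\le0$ be smooth, radial and zero for $|x|\ge a$, and put $V=\lambda^2v_0$. We make the same assumption as [1, 2].

> **(H)** There are $c,g>0$ such that, for all large $\lambda$, the bottom $e_0$ of the spectrum of $T+V$ is a simple eigenvalue with a radial normalized eigenfunction $\phi$. Moreover $e_0\le-c\lambda^2$, and the rest of the spectrum lies in $[e_0+g,\infty)$.

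Define the positive constants
$$M=\|v_0\|_\infty^{1/2},\qquad \ell=d-a,\qquad \nu=\frac{b^2d}{4(bd+4M)},\qquad \gamma=\frac{\nu\ell^2}{5}.$$

**Theorem 1.** *Assume (H), and fix any $d>a$. There is $a'<d$ such that, for all large $\lambda$, there is a path $V+w_\theta$, $0\le\theta\le\pi$, of smooth, nonpositive, nonradial wells supported in $\{|x|\le a'\}$. The path is continuous in the sup norm and has the following properties.*

1. *$|w_\theta|<e^{-\gamma\lambda}$ everywhere, and $\{w_\theta\ne0\}$ has area less than $e^{-\gamma\lambda}$.*
2. *Each well $v=V+w_\theta$ is even, so $v^L+v^R$ is inversion symmetric.*
3. *There is a $\theta$ for which $\Delta=0$, and there is a $\theta$ for which $\rho=0$.*
4. *The ground state of $H$ is simple and even at $\theta=0$, and simple and odd at $\theta=\pi$. Whenever $\Delta=0$, the ground eigenspace is spanned by one even and one odd function.*

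This contains Theorem 2 of [1], which is the main theorem of [2]. Since $\gamma$ increases with $d$, its value at any $d_\star>a$ serves in item 1 for all $d\ge d_\star$.

**Theorem 2.** *Under the same hypotheses and for all large $\lambda$, there is a smooth nonpositive well $v=V+w$, supported in $\{|x|\le a'\}$ and with $w$ as small as in item 1, such that $\Delta=0$ and $v^L+v^R$ is not inversion symmetric. The same holds with $\rho=0$ in place of $\Delta=0$.*

### Previous work

For radial wells far enough apart, the splitting is positive. This is due to Fefferman, Shapiro and Weinstein [3], and was sharpened by Helffer and Kachmar [4] and by Morin [5]. Cancellation of tunneling by magnetic flux, for weak fields and two minimal geodesics, goes back to Helffer and Sjöstrand [7].

For sufficiently large $d$, Theorem 1 was announced in [1] and proved in [2]. That proof adds four tiny bumps, called "sophons", to the radial well. It expands the perturbed ground state and splits $\rho$ into well–well, well–bump and bump–bump interactions. It then compares these using kernel estimates for the Landau resolvent, ground-state bounds from [3], and a hierarchy of large parameters.

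Buck, Fefferman, Gómez-Serrano, Hayat, Shapiro and Weinstein [8] later used steepest descent to construct one $\lambda$-independent well whose splitting vanishes along a sequence $\lambda_n\to\infty$, again for large $d$. Generic lower bounds on $\Delta$, also announced in [1], are proved in [9]. These are separate results, and we do not treat them.

### What is new

We keep two ideas from [1]: use tiny bumps, and change a sign by moving them vertically. The simplification comes from placing the bumps near the midpoint between the wells. Their distance from the centre of their own well is then slightly less than $d$, whereas in the construction of [2] it is of order $d^{2/3}$.

Near the midpoint, both orbitals have size roughly $\mu=\phi(d)$. Apart from a small exponential loss, a bump of strength $\tau$ has a first-order effect $\tau\mu^2$ and a second-order effect at most $\tau^2\mu^2$. Plain $L^2$ bounds therefore control all the errors. The unperturbed hopping is exponentially smaller than $\mu^2$, because the magnetic field makes the decay rate of $\phi$ increase with distance. So an exponentially small bump can dominate it.

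The proof needs no resolvent kernels, no asymptotic expansions and no pointwise information about the perturbed ground state. It does not even need a quantitative lower bound on $\mu$. It uses only textbook spectral theory, and no result from the references.

There are also two new conclusions.

- Theorem 1 holds for every $d>a$, with an explicit exponent.
- The case $\Delta=0$ of Theorem 2 supplies an example that the authors of [1] say they do not have. It retains the mirror symmetry $x_1\mapsto-x_1$.

The case $\rho=0$ of Theorem 2 gives Theorem 3 of [1], whose proof is deferred in [2].

**Notation.** Put
$$\delta=e^{-\gamma\lambda},\qquad \mu=\phi(d),\qquad \eta=\delta^5\mu,$$
so that $\delta^5=e^{-\nu\lambda\ell^2}$. We write $X=O(Y)$ if $|X|\le C\lambda^NY$, with $C$ and $N$ independent of $\lambda$ and of the perturbation. **Thus $O(\cdot)$ ignores powers of $\lambda$.** All $o(1)$ terms tend to zero as $\lambda\to\infty$, uniformly in the perturbation.

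## 2. The radial ground state

On radial functions, $T=-\partial_r^2-r^{-1}\partial_r+B^2r^2/4$. Replacing $\phi$ by $|\phi|$ does not increase its energy, so we may take $\phi\ge0$. It satisfies
$$(r\phi')'=r(k^2+V)\phi,\qquad k(r)=\sqrt{B^2r^2/4+|e_0|}.$$
A zero at some $r>0$ would be a double zero, so $\phi>0$ on $(0,\infty)$ by uniqueness for this equation. Let $p=-\phi'/\phi$.

**Lemma 3.** *We have $p\le k+1/r$ for all $r>0$, and $p\ge k$ for $r\ge a$.*

*Proof.* The function $p$ solves the Riccati equation $p'=p(p-1/r)-k^2-V$. Put $z=p-k-1/r$. Since $V\le0$ and $k'\le k/r$, wherever $z>0$ we have
$$z'=(z+k+1/r)(z+k)-k^2-V-k'+1/r^2\ \ge\ z^2 .$$
If $z$ were positive somewhere, it would blow up at a finite radius. This is impossible, so $z\le0$.

Next put $y=r(\phi'+k\phi)=r\phi\,(k-p)$. For $r\ge a$,
$$y'=ky+(rk)'\phi\ \ge\ ky .$$
If $y$ were positive at some $r\ge a$, it would grow at least exponentially. But $\int_a^\infty y^2r^{-1}\,dr<\infty$, because $\phi$ has finite energy. So $y\le0$ on $[a,\infty)$. ∎

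**Lemma 4.** *The following estimates hold, as do those with $L$ and $R$ exchanged:*
$$\|V^L\phi^R\|=O(\eta),\qquad \langle\phi^L,V^L\phi^R\rangle=O(\eta^2),\qquad \langle\phi^L,\phi^R\rangle=O(\eta).$$
*Moreover $\mu=O(\delta^5)$, so $\eta$ is exponentially small.*

*Proof.* Since $T\ge0$, we have $|e_0|\le\lambda^2M^2$, and so $k(r)\le\lambda(br/2+M)$. Hence, for $r\neq d$,
$$\frac{k(r)-k(d)}{r-d}=\frac{B^2(r+d)}{4\,(k(r)+k(d))}\ \ge\ \frac{\lambda b^2(r+d)}{2b(r+d)+8M}\ \ge\ 2\nu\lambda .$$
Insert this and Lemma 3 into $\phi(r)=\mu\exp(-\int_d^rp)$. Use the lower bound on $p$ if $r\ge d$ and the upper bound if $r\le d$. For all $r>0$ we get
$$\phi(r)\le\mu\,\max(1,d/r)\,\exp\!\big(-k(d)(r-d)-\nu\lambda(r-d)^2\big).\tag{1}$$

Let $r_L=|x+\mathbf d|$ and $r_R=|x-\mathbf d|$. Since $r_L+r_R\ge2d$, the linear terms in (1) can be dropped from the product:
$$|\phi^L\phi^R|\le\mu^2\max\Big(1,\frac d{r_L},\frac d{r_R}\Big)\exp\!\big(-\nu\lambda\big[(r_L-d)^2+(r_R-d)^2\big]\big).\tag{2}$$
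The singularities $1/r_L$ and $1/r_R$ are locally integrable in the plane. On the support of $V^L$ we have $r_L\le d-\ell$ and $r_R\ge d+\ell$. So (1) gives the first estimate and (2) gives the second.

Integrating (2) over the plane gives $\langle\phi^L,\phi^R\rangle=O(\mu^2)$. It remains to show that $\mu=O(\delta^5)$. The fixed annulus $a^2\le r^2\le d^2-\ell^2$ has positive area, since $d^2-\ell^2=a(2d-a)>a^2$. We have $p\ge Br/2$ for $r\ge a$, and $\nu\le b/4$. So on this annulus
$$\phi(r)\ge\mu\, e^{B(d^2-r^2)/4}\ge\mu\,\delta^{-5}.$$
Since $\|\phi\|=1$, this gives $\mu=O(\delta^5)$. ∎

We also need a rough bound near $r=d$. By Lemma 3, $\phi$ decreases on $[a,\infty)$. Also $p\le K\lambda$ on $[a,2d]$ for $\lambda\geq 1$, where $K=bd+M+1/a$. Fix $\varepsilon>0$ with $2\varepsilon<\min(\ell,\gamma/K)$. Then
$$\phi(r)\le\mu/\delta\quad\text{for }r\ge d-2\varepsilon,\qquad\quad \phi(r)\ge\delta\mu\quad\text{for }|r-d|\le2\varepsilon.\tag{3}$$

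## 3. Reduction to one integral

Put $a'=d-\varepsilon/2$. Call a smooth function $w$ *admissible* if

- $-\delta^5\le w\le0$;
- its support lies in the annulus $d-2\varepsilon\le|x|\le a'$ and has area at most $6\pi\delta^2$.

From now on $v=V+w$ with $w$ admissible. Every point in the support of $w^L$ or $w^R$ is at distance at least $d-2\varepsilon$ from both centres $\pm\mathbf d$. So (3) gives
$$\|w^\alpha\phi^\beta\|=O(\delta^5\cdot\delta\cdot\mu/\delta)=O(\eta),\qquad\alpha,\beta\in\{L,R\}.\tag{4}$$

Let $\Pi$ be the spectral projection of $H$ for $(-\infty,e_0+g/2]$.

**Lemma 5.** *For large $\lambda$, the rank of $\Pi$ is at most two.*

*Proof.* We use IMS localization. Put $s(x)=\frac\pi2(1-|x_1|/\ell)_+^2$ and
$$\chi_0=\sin s,\qquad \chi_L=1_{\{x_1<0\}}\cos s,\qquad \chi_R=1_{\{x_1>0\}}\cos s .$$
These functions are Lipschitz, their squares sum to $1$, and
$$\sum_j|\nabla\chi_j|^2=|\nabla s|^2=2\pi\ell^{-2}s\le\pi^2\ell^{-2}\chi_0 .$$
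Let $q$ be the quadratic form of $T+V^L+V^R-e_0$. The product rule and $\sum_j\chi_j\nabla\chi_j=0$ give
$$q[f]=\sum_jq[\chi_jf]-\int|\nabla s|^2|f|^2 .$$

Suppose that $f$ is in the form domain and is orthogonal to $\chi_L\phi^L$ and $\chi_R\phi^R$. For $\alpha=L,R$, the function $\chi_\alpha f$ vanishes on the other well and is orthogonal to $\phi^\alpha$. So (H) gives $q[\chi_\alpha f]\ge g\|\chi_\alpha f\|^2$. The function $\chi_0f$ vanishes on both wells, so $q[\chi_0f]\ge|e_0|\,\|\chi_0f\|^2$. Therefore
$$q[f]\ge\int\big(g+(|e_0|-g)\chi_0^2-\pi^2\ell^{-2}\chi_0\big)|f|^2\ge\Big(g-\frac{\pi^4}{4\ell^4(|e_0|-g)}\Big)\|f\|^2 .$$
Since $|e_0|\to\infty$ and $\|w\|_\infty\to0$, we have $H-e_0\ge g-o(1)$ on a subspace of codimension two. The min–max principle finishes the proof. ∎

Define
$$I(w)=\langle\phi^L,(w^L+w^R)\phi^R\rangle=\int(w^L+w^R)\,|\phi^L\phi^R|\,e^{iBdx_2}\,dx.\tag{5}$$
If $w$ is even, then $H$ commutes with the inversion $Jf(x)=f(-x)$. In that case let $E_+$ and $E_-$ be the bottoms of the spectrum of $H$ on even and on odd functions.

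**Proposition 6.** *Let $\lambda$ be large and $w$ admissible.*

*(a) The hopping coefficient depends continuously on $w$ in the sup norm, is real for even $w$, and satisfies*
$$\rho=I(w)+O(\eta^2).$$

*(b) For even $w$, the numbers $E_\pm$ are the two lowest eigenvalues of $H$. Each is simple in its parity class, and*
$$E_+-E_-=2\operatorname{Re}I(w)+O(\eta^2).$$

*Proof.* Call a pair $f_L,f_R$ in the domain of $H$ *good* if
$$\|f_\alpha-\phi^\alpha\|=O(\eta)\quad\text{and}\quad\|(H-e_0)f_\alpha\|=O(\eta),\qquad\alpha=L,R .$$
We claim that every good pair satisfies
$$\langle f_L,f_R\rangle=O(\eta),\qquad\langle f_L,(H-e_0)f_R\rangle=I(w)+O(\eta^2).\tag{6}$$

We have $(H-e_0)\phi^R=(V^L+w^L+w^R)\phi^R$, and likewise with $L$ and $R$ exchanged. So Lemma 4 and (4) show that the pair $\phi^L,\phi^R$ is good and satisfies (6). Passing to another good pair changes the first quantity in (6) by $O(\eta)$. It changes the second by
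$$\langle f_L-\phi^L,(H-e_0)f_R\rangle+\langle(H-e_0)\phi^L,f_R-\phi^R\rangle=O(\eta^2).$$
This proves the claim, which is the usual quadratic error bound for an interaction matrix, as in [6]. We apply it to two pairs.

*(a)* Since $\|w\|_\infty\le\delta^5$, the spectrum of $h=T+v$ in $(-\infty,e_0+g/2]$ consists of one simple eigenvalue $e_w$, and $|e_w-e_0|\le\delta^5$. Its projection $Q$ is the Riesz projection for the circle $|z-e_0|=g/4$, so $Q$ is continuous in $w$.

Now $(h-e_0)\phi=w\phi$ has norm $O(\eta)$ by (4). The spectral theorem gives
$$\|(1-Q)\phi\|\le\tfrac2g\|w\phi\|,\qquad (e_w-e_0)Q\phi=Qw\phi .$$
Hence the ground state $u=Q\phi/\|Q\phi\|$ satisfies $\|u-\phi\|=O(\eta)$, and $e_w-e_0=O(\eta)$. Both $u$ and $\rho$ are continuous in $w$.

The pair $u^L,u^R$ is good. Indeed, $(H-e_w)u^L=v^Ru^L$ and
$$\|v^Ru^L\|\le\|v^R\phi^L\|+\|v\|_\infty\|u-\phi\|=O(\eta),$$
and likewise for $u^R$. By (6),
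$$\rho=\langle u^L,(H-e_w)u^R\rangle=\langle u^L,(H-e_0)u^R\rangle-(e_w-e_0)\langle u^L,u^R\rangle=I(w)+O(\eta^2).$$
If $w$ is even, then $u$ is even and $u^R=Ju^L$. Then $\rho=\langle u^L,(H-e_w)Ju^L\rangle$ is real, because $(H-e_w)J$ is symmetric.

*(b)* For any admissible $w$, put $f_\alpha=\Pi\phi^\alpha$. This pair is good, because
$$\|(1-\Pi)\phi^\alpha\|\le\tfrac2g\|(H-e_0)\phi^\alpha\|,\qquad \|(H-e_0)\Pi\phi^\alpha\|\le\|(H-e_0)\phi^\alpha\| .$$
In particular $f_L,f_R$ are orthonormal up to $O(\eta)$. By Lemma 5 they form a basis of $\operatorname{Ran}\Pi$. Both eigenvalues of $H$ on this space are therefore $e_0+O(\eta)$.

Now let $w$ be even. Then $Jf_L=f_R$, so the even and odd parts of $\operatorname{Ran}\Pi$ are the lines spanned by $\psi_\pm=f_L\pm f_R$. Thus $H\psi_\pm=E_\pm\psi_\pm$, and the rest of the spectrum is at least $e_0+g/2$. Since $\|\psi_\pm\|^2=2+O(\eta)$ and $E_\pm-e_0=O(\eta)$,
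$$\langle\psi_\pm,(H-e_0)\psi_\pm\rangle=2(E_\pm-e_0)+O(\eta^2).$$
The difference of the two left sides is $4\operatorname{Re}\langle f_L,(H-e_0)f_R\rangle$. Now apply (6). ∎

## 4. Proof of Theorem 1

Fix a nonzero smooth radial function $\zeta$, supported in the unit disc, with $0\le\zeta\le1$. For $|\theta|\le2\pi$ define the bumps
$$\sigma_\theta^\pm(x)=-\delta^5\,\zeta\Big(\frac{x-z_\theta^\pm}{\delta}\Big),\qquad z_\theta^\pm=\Big(\pm(d-\varepsilon),\ \frac{\theta}{Bd}\Big).$$
They are admissible for large $\lambda$.

Let $\sigma$ be either of them. On the supports of $\sigma^L$ and $\sigma^R$, the phase $Bdx_2$ in (5) differs from $\theta$ by at most $Bd\delta=o(1)$. Hence
$$I(\sigma)=-m\,\big(e^{i\theta}+o(1)\big),\qquad m=\int|\sigma^L+\sigma^R|\,|\phi^L\phi^R| .\tag{7}$$
One of $\sigma^L,\sigma^R$ is supported within distance $2\varepsilon$ of the origin. There $|\phi^L\phi^R|\ge\delta^2\mu^2$ by (3), so
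$$m\ \ge\ \delta^2\mu^2\cdot\delta^7\|\zeta\|_{L^1}=\|\zeta\|_{L^1}\,\frac{\eta^2}{\delta}.\tag{8}$$
Since $\delta$ is exponentially small, every error $O(\eta^2)$ is $o(1)\cdot m$.

Now take
$$w_\theta=\sigma^+_\theta+\sigma^-_{-\theta},\qquad0\le\theta\le\pi .$$
This function is admissible, even and nonradial, and it depends continuously on $\theta$. It is bounded by $\delta^5<\delta$, and its support has area at most $2\pi\delta^2<\delta$. This gives items 1 and 2.

By Proposition 6, (7) and (8), there are numbers $m_\theta>0$ such that
$$\rho=-m_\theta\big(\cos\theta+o(1)\big),\qquad E_+-E_-=-2m_\theta\big(\cos\theta+o(1)\big).$$
Both quantities are real and continuous in $\theta$. For $E_\pm$, continuity follows from the variational principle. For large $\lambda$, both quantities are negative at $\theta=0$ and positive at $\theta=\pi$, so each vanishes somewhere in between. Since $\Delta=|E_+-E_-|$, item 3 follows. Item 4 follows from the same signs and Proposition 6(b). ∎

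## 5. Proof of Theorem 2

Suppose that $w$ is admissible and $w(-x_1,x_2)=w(x_1,x_2)$. The antiunitary map $f\mapsto\overline{f(-x_1,x_2)}$ commutes with $H$ and exchanges $\phi^L$ and $\phi^R$. So it exchanges the basis vectors $f_\alpha=\Pi\phi^\alpha$ of $\operatorname{Ran}\Pi$. Each of the Hermitian matrices
$$G_{\alpha\beta}=\langle f_\alpha,f_\beta\rangle,\qquad A_{\alpha\beta}=\langle f_\alpha,(H-e_0)f_\beta\rangle$$
therefore has equal diagonal entries. Put
$$t(w)=A_{LR}-\frac{A_{LL}}{G_{LL}}\,G_{LR}.$$
If $t(w)=0$, then $A$ is a multiple of $G$. In that case $H$ is scalar on $\operatorname{Ran}\Pi$, and $\Delta=0$.

Since $f_L,f_R$ is a good pair, $A_{LL}=O(\eta)$, and (6) gives $t(w)=I(w)+O(\eta^2)$. Also $t$ is continuous in $w$, because $\Pi$ is the Riesz projection of $H$ for the circle $|z-e_0|=g/4$.

Let $F$ denote either $t$ or $\rho$. We find a zero of $F$. For $j=1,2,3$ put
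$$\theta_j=2\pi j/3,\qquad \omega_j=\sigma^+_{\theta_j}+\sigma^-_{\theta_j}.$$
By (7) and (8), $I(\omega_j)=-n_j(e^{i\theta_j}+o(1))$ for numbers $n_j$ with
$$n:=\min_jn_j\ge\|\zeta\|_{L^1}\,\eta^2/\delta .$$

Let $D\subset\mathbb C$ be the closed triangle with vertices $e^{i\theta_j}$. Write $\xi\in D$ as $\xi=\sum_jc_je^{i\theta_j}$, with $c_j\ge0$ and $\sum_jc_j=1$, and put
$$w^{(\xi)}=\sum_jc_j\frac n{n_j}\,\omega_j .$$
This perturbation is admissible and mirror symmetric. Since $I$ is linear,
$$F(w^{(\xi)})=-n\big(\xi+o(1)\big)\qquad\text{uniformly in }\xi\in D.$$
The triangle contains a neighbourhood of $0$. So for large $\lambda$, the continuous map $\xi\mapsto\xi+F(w^{(\xi)})/n$ sends $D$ into itself. By Brouwer's theorem it has a fixed point, and there $F(w^{(\xi)})=0$.

Admissibility gives the required bounds on the size and support of $w=w^{(\xi)}$. Finally, $w$ is nonzero and is supported in $\{x_2>0\}$, because $\theta_j/(Bd)>\delta$ for large $\lambda$. Hence $w^L+w^R$ is not even. Since $V^L+V^R$ is even, $v^L+v^R$ is not inversion symmetric. ∎

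**Remark.** The mechanism is familiar in the physics of hopping conduction: scattering under the barrier weakens the Gaussian decay imposed by a magnetic field. This idea is due to Shklovskii and coworkers; see, for example, [10].
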